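\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Rank two bundles with general determinant on $\nu$-gonal curves]{Brill--Noether loci of rank two bundles with general determinant on a general $\nu$-gonal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a rank two analogue of the Brill--Noether theorem for curves of fixed gonality. Consider stable rank $2$ bundles with a general determinant on a general $\nu$-gonal curve. In every degree, and for any number of sections, the Brill--Noether locus is a union of loci defined by the direct image on $\Pp^1$, and we show that each of these is empty or of an explicit pure dimension. We then prove non-emptiness results, which in many cases are necessary and sufficient.
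\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge3$, and let $U^s_C(2,d)$ be the moduli space of stable rank $2$ bundles of degree $d$ on $C$. We write $B^k_d\subseteq U^s_C(2,d)$ for the locus of bundles with at least $k$ independent sections, and $B^k_M\subseteq B^k_d$ for those with determinant $M\in\Pic^d(C)$. Put
$$\chi:=d-2g+2,\qquad k':=k-\chi ,$$
so that $k'$ is the speciality, and assume $k,k'\ge1$. The expected dimension of $B^k_M$ is $3g-3-kk'$.

Suppose that $\pi\colon C\to\Pp^1$ is a general cover of degree $\nu\ge2$, and set $A:=\pi^*\Oc(1)$. For line bundles on $C$, the dimensions of the Brill--Noether loci were found by Pflueger \cite{P} and Jensen--Ranganathan \cite{JR}. Their components are explained by direct images, as shown by H.~Larson and by Cook-Powell--Jensen \cite{CJ}.

\begin{theorem}[\cite{Lar}]\label{thm:Larson}
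Let $V$ be a rank $\nu$ bundle on $\Pp^1$. The locus of line bundles $N$ on $C$ with $\pi_*N\cong V$ has pure dimension $g-h^1(\End V)$, and is empty if and only if this number is negative.
\end{theorem}

In rank $2$, Choi, Flamini and Kim classified the components of $B^k_d$ for speciality $2$ in \cite{CFK1,CFK2,CFK3}, and studied speciality $3$ in \cite{CFK4}. They found that, even for general $M$, the locus $B^k_M$ can be larger than expected \cite[Corollary 3.2]{CFK2}. For arbitrary speciality, the results on general determinants that we know of are existence theorems, such as \cite{T3,LNS}; these do not bound the dimension of all components.

Here we treat all $d$, $k$ and $\nu$. For $1\le\alpha\le2\nu-1$ put $\beta:=2\nu-\alpha$ and
$$\Sigma_\alpha:=\{E\text{ stable},\ \det E\cong M\ \mid\ \pi_*E\text{ has a rank $\alpha$ subbundle $W$ with }\chi(W)\ge k\},$$
$$u_\alpha:=\beta k+\alpha k'-\alpha\beta=kk'-(k-\alpha)(k'-\beta).$$
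These are the splitting loci called \emph{tame} in \cite{Lin}. We say that $\alpha$ is \emph{admissible} if $\min\{k,2\nu-k'\}\le\alpha\le k$. Our main result is the following.

\begin{theorem}\label{thm:dim}
Let $\pi\colon C\to\Pp^1$ be a general cover of degree $\nu$ and let $M\in\Pic^d(C)$ be general. Then $B^k_M$ is the union of the loci $\Sigma_\alpha$ with $\alpha$ admissible. Each of them is either empty or of pure dimension
$$3g-3-kk'+(k-\alpha)(k'-\beta).$$
In particular, $\Sigma_\alpha$ is empty if this number is negative.
\end{theorem}

The second result concerns non-emptiness.

\begin{theorem}\label{thm:exist}
In the same situation, let $\alpha$ be admissible and put $\mu:=\min\{\alpha,\beta,k'\}$.
\begin{enumerate}
\item[(i)] If $\mu=1$, then $\Sigma_\alpha\ne\emptyset$ if and only if $u_\alpha\le2g-2$.
\item[(ii)] If $\mu=2$, then $\Sigma_\alpha\ne\emptyset$ if and only if $u_\alpha\le2g$.
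\item[(iii)] If $\mu\ge3$ and $(\alpha,\beta)\ne(4,4)$, then $\Sigma_\alpha\ne\emptyset$ whenever $u_\alpha\le3g-3-\epsilon$. Here $\epsilon:=0$ if $k+k'\le2\nu$, if $\alpha\le\beta$ and $\alpha\mid k$, or if $\beta\le\alpha$ and $\beta\mid k'$. Otherwise $\epsilon:=2|\alpha-\beta|$.
\end{enumerate}
\end{theorem}

The two theorems immediately give:

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] One has $\dim B^k_M\le3g-3-\min u_\alpha$, the minimum being over admissible $\alpha$. Equality holds if a minimizing $\alpha$ satisfies the conditions of Theorem \ref{thm:exist}.
\item[(ii)] Every component of $B^k_d$ that dominates $\Pic^d(C)$ has dimension $4g-3-u_\alpha$ for some admissible $\alpha$.
\item[(iii)] Let $d=2g-2$, $k\ge\nu$ and $\nu\ne2,4$. Then $\dim B^k_M=3g-3-2\nu k+\nu^2$, and $B^k_M$ is empty exactly when this number is negative.
\end{enumerate}
\end{corollary}

\begin{remark}
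(i) For $k'=2$ and $\beta=1$ we recover the dimension $5g-6-2\nu-d$ and the bound $d\le4g-5-2\nu$ of \cite{CFK2}. For $k'=3$ and $\beta=1,2$ we recover the dimensions $5g-6-4\nu-d$ and $7g-11-2\nu-2d$ of \cite{CFK4}.

(ii) There is no upper bound on $\nu$, so curves with general moduli are included.

(iii) The generality of $M$ is needed, since special determinants force larger dimensions \cite{O}. We prove nothing about such determinants, nor about smoothness or irreducibility of $\Sigma_\alpha$. For $\mu\ge3$, non-emptiness is left undecided when $3g-3-\epsilon<u_\alpha\le3g-3$, and when $\alpha=\beta=4$ and $u_\alpha\le 3g-3$.
\end{remark}

We argue by induction on $g$, splitting off an elliptic curve whose two marked points differ by $\nu$-torsion, as in \cite{P,Lar}. Our bookkeeping of vanishing orders is a form of the affine permutation combinatorics of \cite{LLV}. In rank $2$ a vanishing order also carries a direction. An elliptic component of odd degree creates many special directions at once (cf.\ \cite{T2}), and one must show that few of them can match along the curve.

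For this purpose we prove a stronger statement, in which the directions are prescribed according to a \emph{non-crossing partition}. After splitting off the elliptic curve we degenerate it further, keeping the rest of the curve fixed. A descent argument on a Berkovich curve shows that the determinant can be specialized so that the limit directions are again of non-crossing type.

Dimensions of families of semistable bundles are taken in the moduli stack rigidified by scalars. Algebraically closed fields of characteristic zero and cardinality $2^{\aleph_0}$ are identified with $\C$ when convenient.

\section{Preliminaries}

\begin{lemma}\label{lem:union}
The locus $B^k_M$ is the union of the $\Sigma_\alpha$ with $\alpha$ admissible. In a family of covers and bundles over an irreducible base, every component of such a $\Sigma_\alpha$ has codimension at most $u_\alpha$.
\end{lemma}

\begin{proof}
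Clearly $\Sigma_\alpha\subseteq B^k_M$. Let $E\in B^k_M$ and $\pi_*E=\bigoplus\Oc(e_j)$, with $e_1\ge e_2\ge\cdots$. Suppose that $s$ of the $e_j$ are $\ge0$ and that $s'$ of them are $\le-2$. The concave function $\alpha\mapsto\sum_{j\le\alpha}(e_j+1)$ is at least $k$ at $\min\{s,k\}$ and at $2\nu-\min\{s',k'\}$. So it is at least $k$ at the admissible value $\min\{k,2\nu-\min\{s',k'\}\}$.

In the smooth stack of bundles on $\Pp^1$, the condition defining $\Sigma_\alpha$ describes the closure of $W\oplus Q$, where $W,Q$ are balanced of ranks $\alpha,\beta$, with $\chi(W)=k$ and $\chi(Q)=-k'$. The summands of $W$ are non-negative and those of $Q$ are negative. So the codimension is $h^1(\End(W\oplus Q))=-\chi(W^*\otimes Q)=u_\alpha$.
\end{proof}

Fix $\alpha$ from now on. A \emph{profile} is a set $S\subset\Z$ which is bounded above, contains all sufficiently negative integers, and satisfies $S-2\nu\subset S$. Its \emph{rank function} is $r(i):=\#\{s\in S\mid s\ge i\}$. Define $\chi$ by $r(i)=\chi-i$ for $i\ll0$. The \emph{generators} $a_1>\dots>a_{2\nu}$ are the largest elements of $S$ in the residue classes modulo $2\nu$. Put
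$$v:=\sum_{j\le\alpha}(a_j-\chi+j).$$
Since $\sum_j\max\{a_j-x,0\}=\sum_{i=x+1}^{x+2\nu}r(i)$, we have
\begin{equation}\label{eq:min}
\sum_{j\le\alpha}a_j=\min_{x\in\Z}\Big(\alpha x+\sum_{i=x+1}^{x+2\nu}r(i)\Big).
\end{equation}

\begin{lemma}\label{lem:push}
Let $r,r'$ be rank functions of profiles with the same $\chi$. Let $I\subset\Z/2\nu$ contain no four consecutive residues. Assume that $r\le r'$ outside $I$, and that $r(i)\le r'(i)+1$ whenever $i-1,i,i+1\in I$. Then $v\le v'+|I|$.
\end{lemma}

\begin{proof}
A \emph{push} at a residue $i$ replaces each $j\in S$ with $j\equiv i$ and $j-1\notin S$ by $j-1$. It changes $r$ only at the integers $j\equiv i$, where the new value is $\max\{r(j-1)-1,r(j+1)\}$. Either it does nothing, or it lowers the generator of residue $i$ by one and raises that of residue $i-1$ by one.

Take a maximal run in $I$ and number its residues $1,\dots,l$. Apply the pushes $(1)$, $(1,2,1)$ or $(1,3,2,1,3)$, according as $l=1,2$ or $3$. Afterwards $r\le r'$ on this run. After treating all runs, \eqref{eq:min} shows that the new profile has $v\le v'$.

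Now follow the $\alpha$ generators that were initially the largest. If $s$ of them have residues among $0,\dots,l$, their sum drops by at most $s(l+1-s)$. The drop can exceed $l$ only if $l=3$ and two of them pass from $\{2,3\}$ to $\{0,1\}$. That would need two pushes at $2$, and we made only one.
\end{proof}

A \emph{marked cover} is a degree $\nu$ map $\pi\colon C\to\Pp^1$, with $C$ smooth of genus $g\ge0$ and $\pi^{-1}(\infty)=\nu p$. A \emph{configuration} for a rank $2$ bundle $E$ is a collection $m=(m_b)_{b\in\Z/\nu}$ of lines in $E_p$. Put $E_{2b}:=E(-bp)$, and let $E_{2b+1}\subset E_{2b}$ be the subsheaf of sections whose value at $p$ lies in $m_b$. The sheaves $\pi_*E_i$ define a complete flag in the fibre of $\pi_*E$ at $\infty$, and $r(i):=h^0(E_i)$ is the rank function of a profile. We denote its invariant by $v(E,m)$. By \eqref{eq:min} it is upper semicontinuous.

Let $W\subset\pi_*E$ be a subbundle of rank $\alpha$. The orders, for the filtration $E_i$, of its sections over $\mathbb A^1$ form $\alpha$ progressions in $S$ with distinct residues. If $a'_1,\dots,a'_\alpha$ are their largest elements, then
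\begin{equation}\label{eq:chi}
\chi(W\cap\pi_*E_i)=\sum_j\Big(\Big\lfloor\frac{a'_j-i}{2\nu}\Big\rfloor+1\Big),\qquad
\sum_{i=0}^{2\nu-1}\chi(W\cap\pi_*E_i)=\sum_j(a'_j+1).
\end{equation}
If $\chi(W)\ge k$, then $\chi(W\cap\pi_*E_i)\ge k-\min\{i,\alpha\}$ for $0\le i<2\nu$. As $\sum a'_j\le\sum_{j\le\alpha}a_j$, we get
\begin{equation}\label{eq:vu}
v(E,m)\ge2\nu k-\alpha\chi-\alpha\beta=u_\alpha .
\end{equation}

A partition of $\Z/\nu$ is \emph{non-crossing} if there are no four elements in cyclic order which belong alternately to two different parts. Let $c(m)$ be the least number of parts of a non-crossing partition on whose parts $m$ is constant. The condition $c(m)\le n$ is closed.

A marked cover together with a line bundle $L$ is \emph{good} if, for all $j,n,U$,
\begin{equation}\label{eq:good}
\dim\{(E,m)\mid E\text{ semistable},\ \det E\cong L(jp),\ c(m)\le n,\ v(E,m)\ge U\}\le3g-3+n-U.
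\end{equation}

\section{Proof of Theorem \ref{thm:dim}}

The main step is the following statement.

\begin{theorem}\label{thm:good}
Good marked covers exist in every genus.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:dim}, assuming Theorem \ref{thm:good}]
On a good marked cover, \eqref{eq:vu} and \eqref{eq:good} with $n=1$ show that the semistable version of $\Sigma_\alpha$ has dimension at most $3g-3-u_\alpha$. The space of triples $(C,\pi,M)$ is irreducible, and the stack of semistable bundles is universally closed over it \cite{La}. By semicontinuity of fibre dimension, the bound holds for a general triple. Lemma \ref{lem:union} gives the rest.
\end{proof}

In genus $0$ a semistable bundle is $\Oc(a)^{\oplus2}$ and $v=0$, so \eqref{eq:good} holds. In the rest of this section we start from a good $(C',\pi',p',L')$ of genus $g'=g-1$ over $\C$, and construct one of genus $g$.

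\subsection{The degeneration}\label{ss:deg}

Let $\K$ be the completed algebraic closure of $\C((q))$, with $\val q=1$. Let $X=\K^*/q^{\nu\Z}$ be the Tate curve, and choose $P,Q\in X$ so that $\Oc(P-Q)$ corresponds to $q$. A function with divisor $\nu P-\nu Q$ gives a cover $X\to\Pp^1$.

Glue $p'$ to $P$, and smooth the resulting admissible cover over $\K[[s]]$, keeping total ramification at a section $p$ through $Q$ \cite{HM}. The total space $\mathcal C$ can be taken regular. Extend $L'$ and a very general line bundle $L_X$ on $X$ to a line bundle $\mathcal L$ on $\mathcal C$. We claim that the geometric generic fibre is good.

Let $Z$ be an irreducible component of the locus \eqref{eq:good} on that fibre, and let $r$ be its generic rank function. We may assume that along $Z$ the configuration $m$ is constant on the $n$ parts of a fixed non-crossing partition. We write $b\sim b'$ if $b,b'$ lie in the same part. After twisting by a multiple of $p$, we may also assume $\chi\ge2$.

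Choose a polarization for which semistability on $C'\cup X$ means that each subsheaf $G$ of ranks $(\rho',\rho)$ satisfies
\begin{equation}\label{eq:pol}
\chi(G)\le\rho'\big(\tfrac\chi2-\tfrac9{10}\big)+\tfrac9{10}\rho .
\end{equation}
After a finite base change, take the closure of $Z$ in the stack of semistable sheaves with a configuration at $p$. By \cite{Si} its special fibre $Z_0$ is non-empty, so $\dim Z_0=\dim Z$. We have to prove
\begin{equation}\label{eq:goal}
\dim Z_0\le3g'+n-U .
\end{equation}

Let $(\E,m)\in Z_0$. Let $E'$ and $F$ be the restrictions of $\E$ to $C'$ and $X$ modulo torsion, and put $E^-:=\ker(\E\to F)$ and $F^-:=\ker(\E\to E')$. Away from the node, the determinant of a limit is a twist of $\mathcal L(jp)$ by a multiple of $C'$. So $\det E'$ differs from $L'$ by a multiple of $p'$, and $\det F$ differs from $L_X$ by multiples of $P$ and $Q$. In particular $\det F$ is general. The next lemma is in essence contained in \cite{T1,NS}.

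\begin{lemma}\label{lem:types}
One of the following holds.
\begin{enumerate}
\item[(A)] $\E$ is locally free, $E'$ is semistable, and $F$ is stable of degree $3$.
\item[(B)] $E'$ and $F$ are glued along one-dimensional quotients of their fibres, $E^-$ is semistable, and $F^-$ is stable of degree $1$.
\item[(C)] $\E$ is locally free, $E'$ is semistable, and $F$ is semistable of degree $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:pol}, $\deg F^-\le1$ and the line subsheaves of $F^-$ have degree $\le0$. Also $\chi(E^-)\le\chi-2$, that is, $\deg F\ge2$. Since $F(-P)\subseteq F^-$, the pair $(\deg F,\deg F^-)$ is $(3,1)$, $(2,1)$ or $(2,0)$, and $F^-$ is semistable. If $\deg F=2$, then \eqref{eq:pol} for line subsheaves of $E^-$ shows that $E^-$ is semistable. If $\deg F=3$, apply \eqref{eq:pol} to the preimage in $\E$ of a line subbundle $N\subset E'$. This gives $\chi(N)<\chi/2$, hence $\chi(N)\le\chi(E')/2$.
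\end{proof}

\subsection{Rank functions in the limit}\label{ss:rank}

For each $b$ there is a line bundle on $\mathcal C$ which is trivial on the generic fibre and restricts to $\Oc(-bp')$ on $C'$ and to $\Oc(bP)$ on $X$. We call tensoring by it the \emph{$b$-th twist}. By semicontinuity, $r(i)$ is at most $h^0$ of any twist of $\E_i$. In each case below we define a configuration $m'$ for $E'$, with rank function $r'$ and invariant $v'$, and we compare $U$ with $v'$ by Lemma \ref{lem:push}. We use the classification of bundles on $X$ \cite{At}.

\smallskip
\noindent\emph{Case} (A). The space $H^0(F(bP-(b+1)Q))$ is spanned by a nowhere vanishing section $s_b$. Let $z_b\subset F_P$ and $z^*_b\subset F_Q$ be the lines that it spans. They depend only on $b$ modulo $\nu$.

Two distinct degree $1$ subbundles $N_1,N_2\subset F$ meet exactly over the point whose class is $\det F-N_1-N_2$. Hence $z_b=\psi(q^b)$, where $\psi\colon X\to\Pp(F_P)$ is the quotient by an involution $\xi\mapsto\gamma/\xi$, and $\gamma\in X$ is a translate of $\det F$. As $\det F$ is general, the $z_b$ are distinct. So are the $z^*_b$.

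Put $m'_b:=z_b$, using the gluing. The $(b-1)$-th twist gives $r(2b)\le r'(2b-1)$. The $b$-th twist gives $r(2b+1)\le r'(2b)$, unless $m_b=z^*_{b-1}$. If there are $h$ such coincidences, then
\begin{equation}\label{eq:A}
U\le v'+h,\qquad\text{and $m$ depends on at most $n-h$ parameters.}
\end{equation}

\smallskip
\noindent\emph{Case} (B). Let $m'$ be the constant configuration with $E'_1=E^-$, and define $z_b^*$ using $F^-(P)$. From $0\to F^-\to\E\to E'\to0$ we again get $r(2b+1)\le r'(2b)$ unless $m_b=z^*_{b-1}$. From $0\to E^-\to\E\to F\to0$ we get
$$r(2b)\le r'(2b-1)+h^0\big(F((b-1)P-bQ)\big).$$
Here $F$ is semistable of degree $2$ with general determinant, so the sum of the last term over $b\in\Z/\nu$ is at most $1$. With $h$ as above, $U\le v'+h+1$.

By induction, $(E^-,m')$ depends on at most $3g'-2-(U-h-1)$ parameters. The bundle $F$ is obtained from $F^-$ by choosing a line, and $m$ depends on at most $n-h$ parameters. The sum is $3g'+n-U$, which proves \eqref{eq:goal} in Case (B).

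\smallskip
\noindent\emph{Case} (C). Let $N,N'$ be the Jordan--H\"older factors of $F$, and let $w,w'\in\K^*$ represent $\Oc(P)\otimes N^{-1}$ and $\Oc(P)\otimes N'^{-1}$.

Suppose first that $w,w'\notin q^\Z$. Then evaluation identifies $H^0(F(bP-bQ))$ with both $F_Q$ and $F_P$. We obtain isomorphisms $T_b\colon\Pp(F_Q)\to\Pp(F_P)$, and we put $m'_b:=T_bm_b$. The $b$-th twist gives $r\le r'$ at $2b$ and $2b+1$. Hence $U\le v'$.

If $F=N\oplus N'$, call the fibres $\ell,\ell'$ of the summands the \emph{axes}. For a suitable identification of $F_Q$ with $F_P$ we have $T_b=\operatorname{diag}(t_b,1)$, where
\begin{equation}\label{eq:t}
t_b=\prod_{j\equiv b\ (\nu)}\frac{\varphi_j(w)}{\varphi_j(w')},\qquad
\varphi_j(w):=\frac{1-wq^{-j}}{1-wq^{-j-1}} .
\end{equation}
To see this, replace $\Oc(bP-bQ)$ by a variable $\xi\in\Pic^0(X)$. The section of $N\otimes\xi$ vanishes at $P$ for $\xi=w$, and at $Q$ for $\xi=w/q$. So the ratio of the two diagonal entries is a rational function of $\xi$ with divisor $(w)-(w/q)-(w')+(w'/q)$. Formula \eqref{eq:t} is the theta product for this function, evaluated at $\xi=q^b$.

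If $F$ is non-split, it is the direct image of a first order deformation of $N$. Differentiating \eqref{eq:t} gives $T_b=1+\sigma_b\eta$, with $\eta\ne0$ nilpotent and
\begin{equation}\label{eq:sigma}
\sigma_b=\sum_{j\equiv b\ (\nu)}\frac{(1-q)wq^{-j-1}}{(1-wq^{-j})(1-wq^{-j-1})}.
\end{equation}

Finally suppose that $w=q^a$; we call this the \emph{special case}. Then $w'\notin q^\Z$ and $F=N\oplus N'$. For $b\not\equiv a-1,a$ nothing changes. The section of $N(bP-bQ)$ vanishes at $Q$ for $b=a-1$, and at $P$ for $b=a$. With $m'_{a-1}:=\ell$ and $m'_a:=\ell'$ we find
\begin{align*}
r(2a-2)&\le r'(2a-2),& r(2a-1)&\le r'(2a-1)\quad\text{unless }m_{a-1}=\ell',\\
r(2a)&\le r'(2a)+1,& r(2a+1)&\le r'(2a+1)\quad\text{unless }m_a=\ell .
\end{align*}
Let $e\in\{0,1,2\}$ be the number of the two exceptions that occur. If $e=2$, the two lines just chosen play no role, and we put instead $m'_{a-1}:=\ell'$ and $m'_a:=\ell$. In all three cases $U\le v'+1+e$.

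\subsection{Reduction of configurations}\label{ss:red}

Let $\mathcal N$ be the moduli space of parabolic bundles on $C'$ with the relevant determinant and with lines at three auxiliary points, for small equal weights \cite{MS}. It is smooth and projective. The forgetful map to the stack of semistable bundles is smooth and surjective of relative dimension $3$.

Let $\Y\to\mathcal N$ be the bundle of configurations at $p'$, and let $\Y(n,U)$ be its closed subset where $c\le n$ and $v\ge U$. These are projective and defined over $\C$, and by induction
$$\dim\Y(n,U)\le3g'+n-U .$$
In terms of $\Y$, the bound \eqref{eq:goal} that we need becomes $3g'+n+3-U$.

Each $\K$-point of $\Y$ has a reduction in $\Y(\C)$. We write $\bar m'$ for the reduced configuration and $\bar c:=c(\bar m')$.

\begin{lemma}\label{lem:spec}
Let $Y\subset\Y_\K$ be constructible. If $v\ge U$ and $\bar c\le n$ at all $\K$-points of $Y$, then $\dim Y\le3g'+n-U$.
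\end{lemma}

\begin{proof}
Otherwise a general linear section defined over $\C$, of suitable codimension, meets $Y$ and misses $\Y(n,U)$. Reducing a point of the intersection gives a contradiction.
\end{proof}

So we have to bound $\bar c$. We begin with Case (A).

\begin{lemma}\label{lem:z}
Suppose that $\val\gamma\notin\Z$, or that $\gamma$ is sufficiently close to a power of $q$. Then $\bar c\le3$ for every configuration projectively equivalent to $(z_b)$.
\end{lemma}

\begin{proof}
We may take $\psi(\xi)=\sum_{i\in\Z}q^{i\nu}\zeta/(1-q^{i\nu}\zeta)^2$, where $\zeta=\xi/\sqrt\gamma$. Let $p_b$ be the distance from $b$ to $\frac12\val\gamma$ in $\mathbb R/\nu\Z$. Then $\val z_b=p_b$ if $0<p_b<\nu/2$, while $\val z_b\le0$ if $p_b=0$, and $\val z_b\ge\nu/2$ if $p_b=\nu/2$. Two indices $b\ne b'$ have $p_b=p_{b'}$ only under the second hypothesis, and then $z_b/z_{b'}$ reduces to $1$.

A reduction map of $\Pp^1$ is given by a closed disc in $\K$. If the disc does not contain $0$, it contains at most two of the $z_b$, and all the others have the same reduction. If it contains $0$, the reduction is constant on each of two arcs of $\Z/\nu$, and on the set of at most two indices separating them. Both partitions are non-crossing.
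\end{proof}

In Case (C), call $b$ \emph{visible} if $\bar m'_b$ is not the reduction of an axis (of $\ker\eta$, if $F$ is non-split).

\begin{lemma}\label{lem:cores}
Assume that all invisible indices have the same reduction. Suppose given disjoint arcs in $\Z/\nu$, called cores, and a set $\Xi$ disjoint from them, with the following property. If $b\sim b'$ are distinct and not in $\Xi$, then $\bar m'_b=\bar m'_{b'}$ when they lie in a common core, and otherwise they are not both visible. Then $\bar c\le n+1+|\Xi|$.
\end{lemma}

\begin{proof}
For each part $J$, choose $J^\flat\subseteq J\setminus\Xi$ containing all visible indices of $J\setminus\Xi$, such that $J^\flat$ is either the intersection of $J$ with a core or has at most one element. If $J$ lies in a core, take $J^\flat=J$.

Partition $\Z/\nu$ into the sets $J^\flat$, the singletons of $\Xi$, and the set $D$ of remaining indices. Then $\bar m'$ is constant on each part. An index lying in a core between two elements of $J^\flat$ belongs to $J$ or to a part contained in that core, so it is not in $D$. Thus the new partition is non-crossing.
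\end{proof}

Now let $F=N\oplus N'$ with $N\not\cong N'$. Put $y:=\val w$ and $y':=\val w'$. Let $R\ge0$ be the valuation of $\mathbf e\wedge\mathbf e'$, where $\mathbf e,\mathbf e'$ are primitive generators of the axes. The line spanned by $\zeta\mathbf e+\mathbf e'$ has coordinate $\zeta$, and $T_b$ multiplies $\zeta$ by $t_b$.

If $R=0$, the reduction of this line is the residue of $\zeta$, and the axes reduce to $\infty$ and $0$. If $R>0$, choose the generators so that $\mathbf e+\mathbf e'$ is divisible by $q^R$. The reduction is then the residue of $q^{-R}(\zeta-1)$, and both axes reduce to $\infty$. In either case, for $b\sim b'$:
\begin{equation}\label{eq:sep}
\begin{aligned}
\val(t_b/t_{b'}-1)>R\ &\Longrightarrow\ \bar m'_b=\bar m'_{b'},\\
\val(t_b/t_{b'}-1)<R\ &\Longrightarrow\ b,b'\text{ are not both visible.}
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:count}
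Let $w,w'\notin q^\Z$. The following statements hold, and they also hold with $y$ and $y'$ exchanged.
\begin{enumerate}
\item[(i)] If $y+y'\notin\Z$ and $R>0$, then $\bar c\le n+3$. If moreover $R$ is large in terms of $w,w'$, then $\bar c\le n+1$.
\item[(ii)] If $y,\,y',\,y+y'\notin\Z$, then $\bar c\le n+3$. If moreover $2y,\,2y',\,y-y'\notin\Z$, then $\bar c\le n+2$.
\item[(iii)] Let $y=a\in\Z$ and $y'\in(a,a+\nu)\setminus\Z$. If $a-1\sim a$, or if $\{a,\dots,\lfloor y'\rfloor-1\}$ is a possibly empty union of parts, then $\bar c\le n+3$.
\item[(iv)] Let $a<a'<a+\nu$ be integers with $a\not\sim a'-1$. If $(y,y')=(a+\delta,a'-\delta)$ with $0<\delta<\frac14$, and $R<\frac12$, then $\bar c\le n+3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $y\le y'<y+\nu$, and assume for now that $y\ne y'$. Call $b$ \emph{inner} if $[b,b+1]\subset(y,y')$ modulo $\nu$, \emph{outer} if $[b,b+1]\subset(y',y+\nu)$ modulo $\nu$, and \emph{marginal} otherwise. Let $d_b$ be the distance from $[b,b+1]$ to $\{y,y'\}$ in $\mathbb R/\nu\Z$. Directly from the definition of $\varphi_j$,
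\begin{align*}
\val(\varphi_j(w)-1)&=y-j-1&&\text{if }y>j+1,\\
\val\varphi_j(w)&=j+1-y&&\text{if }j<y<j+1,\\
\val(\varphi_j(w)/q-1)&=j-y&&\text{if }y<j .
\end{align*}
If $y=a\in\Z$ and $\omega:=wq^{-a}$, then $\varphi_{a-1}(w)$ and $\varphi_a(w)$ equal $(1-\omega)^{-1}$ and $q(1-\omega^{-1})$, up to factors reducing to $1$. These formulas give the following facts.
\begin{enumerate}
\item[(a)] We have $\val(t_b-1)\ge d_b$ for outer $b$, and $\val(t_b/q-1)\ge d_b$ for inner $b$. If $y+y'\notin\Z$, equality holds, and the $d_b$ within each of the two arcs are distinct.
\item[(b)] If $b$ is marginal and neither endpoint of $[b,b+1]$ is $y$ or $y'$, then $\val t_b\in(0,1)$ is the length of $[b,b+1]\cap[y,y']$ in $\mathbb R/\nu\Z$. If $y=a\in\Z$ and $y'\notin\Z$, then $\val t_{a-1}<\val t_a$.
\item[(c)] If $y+y'\notin\Z$ and $b$ is marginal, then $t_b/t_{b'}$ does not reduce to $1$ for any $b'\ne b$.
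\end{enumerate}

\emph{Suppose $R>0$.} If $y+y'\notin\Z$, take as cores the indices with $d_b>R$ in each arc, and put $\Xi:=\{b\mid d_b=R\}$. By (a), (c) and \eqref{eq:sep}, Lemma \ref{lem:cores} applies. We have $|\Xi|\le2$ in general, $|\Xi|\le1$ under the extra hypothesis of (ii), and $\Xi=\emptyset$ for large $R$.

In (iv), put $\Xi:=\{a-1,a'\}$ and take as cores the two arcs with $\Xi$ removed. On them $d_b>R$. The marginal indices $a$ and $a'-1$ lie in different parts, so Lemma \ref{lem:cores} applies by (a) and (b).

\emph{Suppose $R=0$.} If $\{a,\dots,\lfloor y'\rfloor-1\}$ in (iii) is a union of parts, make the at most three marginal indices into singletons. What remains of each part lies in one arc, so $\bar c\le n+3$.

If $a-1\sim a$ in (iii), then one of these two indices is invisible by (b). Let $\Xi$ consist of the other one. In (ii) and (iv) put $\Xi:=\emptyset$. We show that $\bar c\le n+2+|\Xi|$ in these three cases.

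Let $\zeta_J$ be the coordinate of the value of $m$ on a part $J$. By (b), $J\setminus\Xi$ has at most one visible marginal index. If there is one, let it form $J^\flat$; in this case $-1<\val\zeta_J<0$. If $J$ lies in one arc, put $J^\flat:=J$. Otherwise let $J^\flat$ consist of the outer indices of $J$ if $\val\zeta_J\ge0$, and of its inner indices if $\val\zeta_J<0$.

The indices outside $\Xi$ and the sets $J^\flat$ are invisible. The outer ones reduce to $\infty$ and the inner ones to $0$. Each of the two gaps between the arcs contains at most one index outside $\Xi$. So the sets $D_\infty$ and $D_0$ of remaining indices reducing to $\infty$ and to $0$ lie in complementary arcs. As in Lemma \ref{lem:cores}, the sets $J^\flat,D_0,D_\infty$ and the singleton $\Xi$ form a non-crossing partition.

\emph{Finally let $y=y'$}, which concerns only (i) and (ii). Then $2y\notin\Z$, and the numbers $\val(t_b-1)=d_b+\val(w/w'-1)$ are all distinct. For $R>0$ apply Lemma \ref{lem:cores} as above, with one core. For $R=0$ make the marginal index a singleton.
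\end{proof}

\subsection{Choosing the specialization of the determinant}\label{ss:descent}

The bound $\bar c\le n+3$ does not hold for all $(w,w')$. The key point is that it holds somewhere on every curve along which the determinant moves. Let $\mathcal T$ be the $\K$-variety parametrizing a point of $\mathcal N$, two distinct classes $w,w'\in X\setminus q^\Z$, two distinct axes, and the $n$ values of $m$. It maps to $\Y_\K$ through $m'$.

\begin{proposition}\label{prop:descent}
Let $\Gamma\subset\mathcal T$ be an irreducible curve on which $ww'\in X$ is not constant. Then $\bar c\le n+3$ at some $\K$-point of $\Gamma$.
\end{proposition}

\begin{proof}
Consider the Berkovich analytification of the smooth completion of $\Gamma$. The functions $y,y'$, with values in $\mathbb R/\nu\Z$, are continuous. They factor through a finite graph, on which they are piecewise affine. At each point the outgoing slopes of $y$, and those of $y'$, add up to zero, because $w$ and $w'$ are locally invertible analytic functions \cite[Theorem 5.15]{BPR}. The function $R$ is continuous along this graph.

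The values of $(y,y',R)$ at any type $2$ point are also taken at infinitely many $\K$-points. So if the proposition fails, no type $2$ point satisfies any of the hypotheses of Proposition \ref{prop:count}. We assume this, and refer to those hypotheses as (i)--(iv).

Call $a\in\Z/\nu$ \emph{active} if there is a segment on which one of $y,y'$ equals $a$ and the other is not constant. Since $ww'$ is not constant, there is a segment on which $y+y'$ is not constant. By (ii), active indices therefore exist. By (iii),
\begin{equation}\label{eq:active}
a-1\not\sim a\qquad\text{for every active }a .
\end{equation}
Let $s(a)$ be the largest $s<\nu$ with $a+s\sim a$, and choose an active $a$ with $s(a)$ minimal. Say $y$ is the coordinate equal to $a$.

Among the segments with $y=a$ and with $y'\in(a,a+\nu)$ non-constant, let $a'$ be the infimum of $y'$. It is attained at an endpoint $x$ of such a segment. By (i), $R=0$ along this segment, hence at $x$. By (iii), the set $\{a,\dots,\lfloor a'\rfloor-1\}$ is not a union of parts. In particular $a'\ge a+1$.

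By (ii), in each direction at $x$ one of $y$, $y'$, $y+y'$ is constant. Since $y'$ increases along our segment, it decreases in some other direction. There $y$ is not constant, by the choice of $a'$. So in that direction $(y,y')=(a+\delta,a'-\delta)$. Now (ii) gives $a'\in\Z$, and then (iv) gives $a\sim a'-1$.

Likewise $y+y'$ decreases in some direction at $x$. There $y$ is again not constant, so $y'$ is. Thus $a'$ is active, and $a'\not\sim a'-1$ by \eqref{eq:active}.

Both ends of $\{a,\dots,a'-1\}$ lie in the part of $a$. As the partition is non-crossing, every other part meeting this interval is contained in it. The interval is not a union of parts, so the part of $a$ contains some $a''$ with $a'<a''<a+\nu$. The part of $a'$ then lies strictly between $a'-1$ and $a''$. Hence $s(a')<a''-a'<s(a)$, contradicting the choice of $a$.
\end{proof}

\subsection{The dimension count}\label{ss:count}

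We now prove \eqref{eq:goal} in the remaining cases. The set of values of $\det F$ for which a given bound fails is constructible. So it is enough to prove each bound for infinitely many values. Only countably many bounds are involved, and all of them then hold for very general $L_X$. We use Lemma \ref{lem:spec} after stratifying by the dimension $f$ of the fibres of the map to $\Y_\K$.

\smallskip
\emph{Case} (A). Take $\val\gamma\notin\Z$. The configuration $m'$ determines the projective gluing if $\nu\ge3$, and leaves one parameter if $\nu=2$. By Lemma \ref{lem:z}, $\bar c\le\min\{3,\nu\}$. Now \eqref{eq:goal} follows from \eqref{eq:A}.

\smallskip
\emph{Case} (C), $F=N\oplus N$. Here $m'=m$, and there are no other parameters.

\smallskip
\emph{Case} (C), \emph{$F$ non-split}. The parameters are $\eta$ and $m$, so $f\le2$. We need $\bar c+f\le n+3$. Take $2y\notin\Z$. By \eqref{eq:sigma}, the numbers $\val\sigma_b=d_b$ are distinct. In an integral coordinate with $\ker\eta=\infty$, the map $T_b$ is translation by $\lambda\sigma_b$ for some $\lambda\in\K^*$. Lemma \ref{lem:cores}, with core $\{d_b>-\val\lambda\}$ and $\Xi=\{d_b=-\val\lambda\}$, gives $\bar c\le n+2$. If $f=2$, we can make $\val\lambda$ very negative without changing $m'$, so $\bar c\le n+1$.

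\smallskip
\emph{Case} (C), \emph{special}. We need $\bar c+f\le n+2-e$. Take $y'=a+\frac14$. The axes are determined by $m'$. The $e$ exceptions pin the values of $m$ on $e$ parts to the axes. So $f$ is the number of unpinned parts contained in $\{a-1,a\}$, and $n-e-f$ other parts remain. The indices $b\not\equiv a-1,a$ form one arc, on which the numbers $\val(t_b-1)=d_b$ are positive and distinct.

If $R>0$, argue as in Lemma \ref{lem:cores}, with one core and $|\Xi|\le1$. Put $a-1$, $a$ and the pinned parts into $D$; this is allowed because no pinned part lies in the core. If $R=0$, the reduction is constant on each of the $n-e-f$ parts after removing $a-1$ and $a$. The remaining indices form two classes, according to their axis. By our choice of $m'_{a-1}$ and $m'_a$, the resulting partition is non-crossing. In both cases $\bar c\le n-e-f+2$.

\smallskip
\emph{Case} (C), \emph{the family $\mathcal T$}. First fix $ww'$ with $y+y'\notin\Z$, and consider a fibre of the map to $\Y_\K$ of dimension $f\ge1$. For fixed $w$, its points are determined by the axes, and they form a closed subset of the affine surface of pairs of distinct lines. There are three possibilities.
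\begin{itemize}
\item One of these subsets is the whole surface. Then $m'$ is constant on the parts, so $\bar c\le n$ and $f\le3$.
\item Their maximal dimension is $1$. Then $R$ is unbounded on one of them, so $\bar c\le n+1$ by Proposition \ref{prop:count}(i), and $f\le2$.
\item They are all finite. Then $f=1$ and $y$ can be chosen freely in the fibre, so $\bar c\le n+2$ by Proposition \ref{prop:count}(ii).
\end{itemize}
So $\bar c+f\le n+3$, and the union of these fibres satisfies the required bound.

Suppose that the bound fails for general $ww'$. Then there is an irreducible subvariety of $\{v'\ge U\}\subset\mathcal T$ which dominates $X$ under $ww'$, and whose general fibre has image in $\Y_\K$ of dimension greater than $\dim\Y(n+3,U)$. Choose a general linear section of $\Y$, defined over $\C$, which meets this image and misses $\Y(n+3,U)$. Its preimage in our subvariety contains a curve $\Gamma$ on which $ww'$ is not constant. By Proposition \ref{prop:descent}, some point of $\Gamma$ reduces into $\Y(n+3,U)$. This reduction also lies on the linear section, a contradiction.

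This completes the proof of Theorem \ref{thm:good}, and hence of Theorem \ref{thm:dim}. \qed

\section{Proof of Theorem \ref{thm:exist}}

\subsection{Positions}

In this section we \emph{normalize} generators by subtracting $\chi$. Place $\alpha$ particles at $-1,\dots,-\alpha$. A \emph{hop} moves a particle from $j$ to $j+1$, provided that no particle is congruent to $j+1$ modulo $2\nu$. The \emph{parity} of the hop is that of $j$. A \emph{position} $x$ is the result of a sequence of hops, and $|x|$ is their number.

A bundle on $\Pp^1$ with a complete flag at $\infty$ is a sum of line bundles compatibly with the flag, and it is determined by its generators. Its codimension in the stack of flagged bundles is $h^1$ of the sheaf of flag preserving endomorphisms, namely $\sum_{i<j}\lfloor(a_i-a_j)/2\nu\rfloor$.

Start from the normalized generators $-1,\dots,-2\nu$. At each hop from $j$ to $j+1$, lower by one the generator congruent to $j+1$. This defines a flagged bundle $V_x$. Let $\mathcal Z_x$ be its closure.

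\begin{lemma}\label{lem:pos}
The locus $\mathcal Z_x$ has codimension $|x|$. It contains every flagged bundle for which some $\alpha$ normalized generators form $x$. On $\mathcal Z_x$ one has $v\ge|x|$, with equality only if the $\alpha$ largest normalized generators form $x$.
\end{lemma}

\begin{proof}
The particles stay within an interval of length less than $2\nu$. The same is true of the other $\beta$ generators, which remain smaller than the particles. So each hop raises the codimension by exactly one.

A flagged bundle as in the second assertion is a sum $W\oplus Q$, with $W$ given by $x$. Deforming $Q$ to the rigid flagged bundle with the same numerical invariants gives $V_x$.

A specialization of $V_x$ has a rank $\alpha$ subbundle for which the numbers $\chi(W\cap\pi_*E_i)$ in \eqref{eq:chi} are at least those given by $x$. The last assertion follows from \eqref{eq:chi}.
\end{proof}

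\subsection{Raising the genus}

Consider the sequence of good marked covers constructed in Section 3. We say that $x$ is \emph{realized} in genus $g$ if there is a pair $(E,m)$ such that $\det E\cong L(jp)$, $m$ is constant, $E_0$ and $E_1$ are semistable, and the $\alpha$ largest normalized generators form $x$. Replacing $E$ by $E_1$ preserves these properties and changes the parity of $\chi$.

A \emph{move of parity $e$} consists of at most two hops of parity $e$, followed by at most one hop of parity $e+1$.

\begin{proposition}\label{prop:move}
Let $x'$ be realized in genus $g-1$. Let $x$ be obtained from $x'$ by a move of parity $e$, with $e=0$ if $g=1$. Then $x$ is realized in genus $g$, and the $E_i$ with $\chi(E_i)\equiv e+1\pmod2$ can be taken stable. If the bundles with $\chi\equiv e$ in the realization of $x'$ are stable, then all the $E_i$ can be taken stable.
\end{proposition}

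\begin{proof}
Let $x''$ be the position after the hops of parity $e$. Choose a realization $E'$ of $x'$ with $\chi(E')\equiv e$. In unnormalized terms, these hops raise generators of residues $2b$ and $2b'$, with $b\not\equiv b'$. If there are fewer than two hops, choose the missing indices arbitrarily.

\emph{Step 1.} For each of these hops, replace the corresponding line of the configuration by the leading coefficient of the basis section being raised. We get a configuration $m^0$, constant outside $\{b,b'\}$, such that $(E',m^0)$ lies in $\mathcal Z_{x''}$.

Take $\gamma\in\C((q))$ close to $q^{b+b'}$ but different from it. Then $z_b$ and $z_{b'}$ are much closer to each other than to the other $z_j$. Work over a finite extension of $\C[[q]]$, and let $Y$ be the closure in $\Y$ of the set of configurations projectively equivalent to $(z_j)$. It is irreducible of relative dimension $3g'+\min\{3,\nu\}$. Rescaling around $z_b$ shows that its special fibre contains all configurations constant outside $\{b,b'\}$. By Lemma \ref{lem:z}, $c\le\min\{3,\nu\}$ on the special fibre.

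By Lemma \ref{lem:pos}, the preimage of $\mathcal Z_{x''}$ in $Y$ has a component of codimension at most $|x''|$ through our point. By goodness it is not contained in the special fibre. By Lemma \ref{lem:spec}, its general point has $v=|x''|$ and does not lie on the boundary of the orbit of $(z_j)$, where $c<\min\{3,\nu\}$.

So for infinitely many $\gamma$, and hence for general $\gamma$, there is a sheaf $\E$ of type (A) such that the largest normalized generators of $(E',m')$ form $x''$. If the original $E'$ was stable, we may take the new one stable. We include these countably many conditions in the choice of $L_X$.

\emph{Step 2.} Let $m$ be constant with value $\ell_0\subset F_Q$. Choose a basis of sections of $\pi'_*E'$ over $\mathbb A^1$ that splits the flagged bundle. Match a basis section of order $2j-1$ with $s_{j-1}$. Match one of order $2j$ with a section of $F(jP-jQ)$ having the same leading coefficient at the node. By adding a multiple of $s_{j-1}$ we can put its value at $Q$ in $\ell_0$, unless $\ell_0=z^*_{j-1}$.

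The matched sections have orders $2j$ and $2j+1$ at $Q$ respectively if $\ell_0\ne z^*_{j-1}$, and orders $2j+1$ and $2j$ if $\ell_0=z^*_{j-1}$. Also $\chi(\E)=\chi(E')+1$. So a general $\ell_0$ leaves the normalized orders unchanged, and $\ell_0=z^*_{j-1}$ performs the hop from the residue $2j-1$. Choose $\ell_0$ so that $x''$ becomes $x$.

The target of the admissible cover is a surface with an $A_{\nu-1}$ singularity. Replace it by the associated smooth stack $\mathfrak P$. Then $\mathcal C\to\mathfrak P$ is finite and flat, and the twists of \S\ref{ss:rank} are pulled back from $\mathfrak P$. The stack of flagged bundles on the fibres of $\mathfrak P$ is smooth. In it, let $\overline{\mathcal Z}_x$ be the closure of the locus $\mathcal Z_x$ of the generic fibre.

The chosen sections on $X$ form a basis of the direct image of $F$ away from $0,\infty$, adapted to the vanishing orders at both $P$ and $Q$. Indeed, with their translates by the coordinate of $\Pp^1$ they have independent leading terms, and they account for $h^0(F(iP-jQ))=\max\{0,3+2i-2j\}$. So the matched sections split $\pi_*\E$ into flagged line bundles. Smoothing these one at a time and using Lemma \ref{lem:pos} shows that $\pi_*\E\in\overline{\mathcal Z}_x$.

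Bundles of fixed determinant on the fibres of $\mathcal C$, with a line at $p$, form a smooth stack of relative dimension $3g-2$. At $(\E,m)$ the preimage of $\overline{\mathcal Z}_x$ has codimension at most $|x|$. Its special fibre satisfies the inequalities of \S\ref{ss:rank} with $U=|x|$. So near $(\E,m)$ that fibre has dimension at most $3g-2-|x|$, by Case (A) of \S\ref{ss:count} with $n=1$. Hence $(\E,m)$ deforms to the generic fibre inside $\mathcal Z_x$.

A line subbundle of the deformation specializes to subsheaves on $C'$ and $X$. So its degree is at most the sum of the maximal degrees of line subbundles of the two restrictions. Now $F$ is stable, its elementary modification at $Q$ is semistable, and $E'$ is semistable. Therefore $E_0$ is stable and $E_1$ is semistable, and $E_1$ is stable if $E'$ is. By goodness a general such deformation has $v=|x|$, so it realizes $x$.
\end{proof}

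The initial position is realized in genus $0$. Hence a position reached by $g$ moves, the first of parity $0$, is realized in genus $g$. If the last two moves have opposite parities, it is realized with all $E_i$ stable.

\subsection{Ordering the hops}

The correspondence $E\mapsto\omega_C\otimes E^*$ exchanges $(k,\alpha)$ with $(k',\beta)$. If $k+k'\le2\nu$, then $\Sigma_\alpha=B^k_M$, and we simply exchange $k$ with $k'$. So we may assume $\alpha=\mu$. In this subsection $\alpha\ge2$.

Write $k=h\alpha+\kappa$ with $0\le\kappa<\alpha$, and put $D:=(h-1)\beta+k'$. Then $D\ge\alpha$, and $D\ge\beta$ if $\kappa>0$. Let the particle starting at $-j$ make $D+\beta$ hops if $j\le\kappa$, and $D$ hops otherwise. The resulting position $x$ has $|x|=\alpha D+\kappa\beta=u_\alpha$. By \eqref{eq:chi}, a bundle of degree $d$ realizing $x$ has a rank $\alpha$ subbundle $W\subset\pi_*E$ with $\chi(W)=k$.

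Each hop has at most two immediate predecessors: the previous hop of the same particle, and the hop that vacates its target. It also has at most two immediate successors. Every order compatible with these relations is allowed.

Let the $j$-th particle hop at consecutive times, starting at time $j$. If $0<\kappa<j$, let it start at time $j+\beta-\alpha$ instead. This is compatible with the relations, because $\alpha\le\beta$. The hops at time $t$ form the $t$-th \emph{level}; they have parity $t$, because $\beta-\alpha$ is even. The sizes of the levels rise from $1$ to $\alpha$ in steps of one, stay at $\alpha$, and fall to $1$ in steps of one. The only exception is that, if $\kappa>0$, the size $\kappa$ is repeated $\beta-\alpha$ more times on the way up.

Regroup $g$ moves as $g-1$ \emph{steps} followed by one last hop. A step consists of a \emph{single} (one slot for a hop) followed by a \emph{pair} (two slots for hops of a common parity). The only rule is that the parity of a single is opposite to that of the preceding pair. There are $3g-2$ slots, and slots may be left empty. A level of size at most $3$ can be performed in one step, after which the next single has the parity of the next level.

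\begin{lemma}\label{lem:triple}
Let $(\alpha,\beta)\ne(4,4)$. Consider three consecutive levels of sizes $n_1,n_2,n_3\ge3$, and suppose the next single has the parity of the first of them. If $n_1+n_3\le2n_2$, they can be performed in $n_2$ steps. Otherwise they can be performed in $n_2+1$ steps, leaving two slots empty. Afterwards the next single has the parity of the next level.
\end{lemma}

\begin{proof}
Denote hops of the three levels by $\mathsf x,\mathsf y,\mathsf z$. Suppose $n_1+n_3\le2n_2$, and put $l:=\lceil(n_1-3)/2\rceil$. For our level sizes, $l\le n_2-3$. Use the steps
$$(\mathsf x;\mathsf{xx})\ \ (\mathsf y;\mathsf{xx})^{l}\ \ (\mathsf y;\mathsf{yy})\ \ (\mathsf z;\mathsf{zz})\ \ (\mathsf y;\mathsf{zz})^{n_2-3-l}.$$
They obey the parity rule. Each $\mathsf y$ has at most two predecessors and two successors. So, for any order of the $\mathsf y$'s, we can place the predecessors of each $\mathsf y$ before it and its successors after it.

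If $n_1$ is even, the last $\mathsf x$-slot is free. We leave it empty if $n_1+n_3<2n_2$. Otherwise it must hold a $\mathsf z$ whose predecessors in the middle level are among the first $l$ of the $\mathsf y$'s. If $l\ge2$, this is arranged by ordering the $\mathsf y$'s. If $l=1$, it can be arranged unless every $\mathsf z$ has two predecessors in the middle level. In that case the sizes are $(4,4,4)$, and four particles are spaced two apart around all of $\Z/2\nu$. This forces $\alpha=\beta=4$.

If $n_1+n_3>2n_2$, the sizes are $(\kappa,\kappa,\kappa+1)$. Postpone the first hop of the $(\kappa+1)$-th particle, apply the first case, and put that hop in the pair of one more step.
\end{proof}

\subsection{End of the proof}

Suppose that the position $x$ above can be reached by $g$ moves, the last two of opposite parities. Then $\Sigma_\alpha$ contains a stable bundle on a good marked cover. There it has the expected dimension, so by Lemma \ref{lem:union} the bundle deforms to a general $(C,\pi,M)$. If fewer than $g$ moves suffice, we can insert empty moves after the first one.

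\smallskip
\emph{Proof of} (iii). Perform the first two levels in the first step, and use the last level as the last hop. Perform every other level of size less than $3$ in a step of its own. In particular, the last two moves have opposite parities.

The levels of size at least $3$ are consecutive, and the first and last of them have size $3$. Perform none, one or both of these two in a step of their own, so that the rest splits into triples. Apply Lemma \ref{lem:triple} to the triples.

The next to last level leaves one slot empty. A triple with $n_1+n_3\le2n_2$ leaves $2n_2-n_1-n_3$ slots empty. So the number of further empty slots is at most $2$ if $\kappa=0$ or $\alpha=\beta$. In the other cases it is at most $5$ if $\kappa\ge3$, and at most $2+2(\beta-\alpha)$ if $\kappa\le2$. It is therefore always at most $2+\epsilon$. The number $g_0$ of moves used satisfies $3g_0-3\le u_\alpha+2+\epsilon\le3g-1$, so $g_0\le g$.

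\smallskip
\emph{Proof of} (ii). If $\kappa=0$, the level sizes are $1$, then $2$ repeated $D-1$ times, then $1$. If $\kappa=1$, they are $1$ repeated $\beta-1$ times, then $2$ repeated $D$ times, then $1$. Perform the first two levels (the first $\beta$ levels, if $\kappa=1$) two to a step, and the later levels of size $2$ one to a step. This uses $u_2/2$ moves. The last two have opposite parities unless $u_2=4$; in that case $g\ge3$ allows us to insert an empty move of suitable parity. So $\Sigma_2\ne\emptyset$ if $u_2\le2g$.

Conversely, let $E\in\Sigma_2$, with subbundle $W$. Note that $u_2=2\nu(k-2)+4g-2d$. If $\pi^*W\to E$ is injective, then $M\otimes A^{-(k-2)}$ is effective. As it is general, its degree is at least $g$, which says that $u_2\le2g$. Otherwise $W\subset\pi_*N$ for a line subbundle $N\subset E$, and $\chi(N)<\chi/2$ by stability. Theorem \ref{thm:Larson} then gives
$$g\ge-\chi\big(W^*\otimes(\pi_*N/W)\big)\ge\nu k-2\chi(N)-2(\nu-2)>u_2/2 .$$

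\smallskip
\emph{Proof of} (i). Here $\Sigma_1$ consists of the stable $E$ such that $E\otimes A^{-(k-1)}$ has a section. This twist has degree $2g-1-u_1$, which must be positive by stability. Conversely, a general extension of a line bundle of positive degree by $\Oc_C$ is stable \cite{LN}. \qed

\end{document}
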